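# Uniform Period Laws for the Noisy Busse-Heikes Model of the Küppers-Lortz Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean alternation period of the Busse-Heikes model with weak additive noise is derived rigorously over the whole Küppers-Lortz region $0\le\mu\le\delta$, with $\mu$ allowed to depend on the noise intensity $\epsilon$. For $\mu\gg\epsilon$ and away from the onset of the instability, one explicit formula gives the period with an error that tends to zero. It joins the logarithmic law of a strongly attracting heteroclinic cycle to a nearly Hamiltonian regime with a doubly logarithmic term, and it corrects the prefactor proposed by Toral, San Miguel and Gallego. Scaling functions are obtained at the two boundaries, $\mu=O(\epsilon)$ and $\delta-\mu=O(\epsilon^{1/2})$.

## 1 Introduction

A fluid layer heated from below and rotated fast enough has no stable convection rolls near threshold. Each set of rolls gives way to another, turned by roughly $60^\circ$ [1]. Busse and Heikes [2] described this alternation by three amplitude equations, equivalent to the competition model of May and Leonard [3], with two parameters $\mu$ and $\delta$. For $0<\mu<\delta$ the three roll states are saddles with growth rate $\lambda=\delta-\mu$ and decay rate $\sigma=\delta+\mu$. They form an attracting heteroclinic cycle, so the time per turn grows without bound. Noise of intensity $\epsilon$ restores a finite mean period $T$.

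Toral, San Miguel and Gallego [4] asked how $T$ depends on all three parameters. From a Hamiltonian picture and an approximate stationary distribution they obtained $T\approx(3/\delta)\ln(\mu/\epsilon)$ for small $\mu$ and $\epsilon$. Their simulations showed the linear dependence on $\delta^{-1}\ln(\mu/\epsilon)$, but with slope $1.73$.

For a fixed attracting cycle, Stone and Holmes [5] found a residence time $(2\lambda)^{-1}\ln(1/\epsilon)$ per saddle. Building on Kifer [6], Bakhtin [7,8] proved limit theorems for successive passages, including their fluctuations of order one. Rare transitions in planar networks were analyzed in [9], with an informal discussion of the stationary state. Eaves and Balmforth [10] showed that the noise collected along the connections must be taken into account. These results keep the eigenvalues fixed, and so do not cover the joint limit considered in [4].

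The boundaries of the unstable region have been approached by other methods. The case $\mu=O(\epsilon)$ belongs to the averaging theory of Freidlin and Wentzell [11]. For the onset of a heteroclinic cycle, Ashwin and Postlethwaite [12] bounded the escape time of a one-dimensional model between multiples of $\epsilon^{-1/2}$. Marginal escape in one dimension is also treated in [13,14]. Crossovers caused by demographic noise are studied in [15].

Here we determine $T$ for every way in which $\epsilon$ can tend to zero with $0\le\mu\le\delta$. The main result is

$$
T=\frac{3}{2(\delta-\mu)}\left[\ln\frac{1-(\epsilon/\mu)^{2\mu/(\delta-\mu)}}{K\epsilon}+\gamma\right]+o(1).\tag{1}
$$

It holds as $\epsilon\to0$ and $\mu/\epsilon\to\infty$, uniformly for $\mu\le\mu_1$ with any fixed $\mu_1<\delta$. Here $\gamma$ is Euler's constant and $K=K(\mu,\delta)$ is the quadrature (10), with $K(0,\delta)=1/\delta$. For fixed $\mu$, Eq. (1) has the form that [5,7,10] lead one to expect. To our knowledge the uniform law is new, as are the two boundary laws (19) and (31) for the full model.

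Section 2 defines the model and its period. Section 3 derives estimates for stationary averages by inserting test functions in the stationary equation. Section 4 uses them to prove the three laws.

## 2 Busse-Heikes model with noise

Let $R_j=|A_j|^2$ and $X=R_1+R_2+R_3$, with indices taken modulo 3. The equations of [4] are

$$
dA_j=g_jA_j\,dt+\sqrt\epsilon\,dW_j,\qquad g_j=1-X+\lambda R_{j-1}-\sigma R_{j+1},\tag{2}
$$

where the real and imaginary parts of the $W_j$ are independent standard Wiener processes. We fix $\delta>0$ and take $-1/4\le\mu\le\delta+1$ and $\epsilon$ small. The constants $c,C>0$ do not depend on $\epsilon$, nor on $\mu$ in the range under discussion. We write $\kappa=\mu/\epsilon$.

With $\Lambda\phi(z)=z\phi''+\phi'$, the generator on functions of the $R_j$ is

$$
\mathcal L=\sum_j\left(2R_jg_j\partial_j+2\epsilon\Lambda_j\right).\tag{3}
$$

On a product $fg$ it produces the cross term $4\epsilon\sum_jR_j\partial_jf\,\partial_jg$.

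The fractions $\rho_j=R_j/X$ lie in a triangle $\Delta$. Put

$$
y=\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1,\qquad E=\rho_1\rho_2\rho_3 .
$$

The variable $y$ vanishes only at the vertices, which are the rolls. The energy $E$ of [4] vanishes on the boundary $\partial\Delta$. For functions of $X$,

$$
\mathcal Lf=\big(2X[1-(1+2\mu y)X]+6\epsilon\big)f'+2\epsilon Xf''.\tag{4}
$$

For functions of $\rho$,

$$
\mathcal L=XB+\frac{\epsilon}{X}D,\qquad B\rho_j=2\rho_j(\lambda\rho_{j-1}-\sigma\rho_{j+1}+2\mu y),\tag{5}
$$

where $B$ is a vector field and $D$ is a second-order operator. If $I$ is a multiple of $\prod_i\rho_i^{n_i}$ and $n=\sum_in_i$, then

$$
D\phi(I)=2\Big(\sum_i\frac{n_i^2}{\rho_i}-n^2\Big)I\,\Lambda\phi(I)-4nI\phi'(I).\tag{6}
$$

The cross term between a function of $X$ and a function of $\rho$ is zero.

The noise is nondegenerate and $X$ is a Lyapunov function. Hence there is a unique stationary law [16], which is cyclically symmetric and has a smooth density in $\mathbb C^3$. We denote its averages by $\langle f\rangle$, and averages restricted to a set $\mathcal C$ by $\langle f;\mathcal C\rangle$. The identity $\langle\mathcal Lf\rangle=0$ holds for the test functions used below, whose second derivatives are locally integrable.

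To define the period, let $S=\sum_j\rho_je^{2\pi ij/3}$ and $\theta=(2\pi)^{-1}\arg S$. The phase $\theta$ gains one unit per turn and is singular only at the hexagon state $S=0$. The function $B\theta$ is bounded, and $D\theta=-\pi^{-1}\mathrm{Im}(\bar S/S^2)$ is integrable. We set

$$
J=\langle\mathcal L\theta\rangle,\qquad T=1/J.\tag{7}
$$

Thus $J$ is the stationary probability current through any surface of constant $\theta$.

We finally describe the noiseless connection from roll 1 to roll 2, for $0\le\mu<\delta$. On the edge $\rho_3=0$, put $x=\rho_2$ and $ds=X\,dt$. Then $y=x(1-x)$ and

$$
\frac{dx}{ds}=2y(\lambda+2\mu x),\qquad \frac{dX}{ds}=2-2(1+2\mu y)X.\tag{8}
$$

The second equation is linear and has exactly one bounded solution $X_*(x)$. This solution lies between $(1+\mu/2)^{-1}$ and $1$, tends to $1$ at both ends, and is continuous in $\mu$.

Choose the time origin so that $R_2\sim e^{2\lambda t}$ as $t\to-\infty$. Let $G(t)$ solve $\dot G=2g_3G$ along the connection, with $G\sim e^{2\lambda t}$ as $t\to+\infty$. Put $p=2\mu/\lambda$ and $r=\sigma/\lambda=1+p$. Integration of (5) and (8) by partial fractions gives

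$$
\begin{aligned}
e^{2t}&=X_*\,x^{1/\lambda}(1-x)^{-1/\sigma}(1+px)^{1+1/\sigma-1/\lambda},\\
G&=r^{\lambda-2-r}X_*\,x^{-r}(1-x)^{-1/r}(1+px)^{1+r+1/r}.
\end{aligned}\tag{9}
$$

The constant in (1) is

$$
K=2\int_{-\infty}^\infty\frac{dt}{G}=\frac{r^{r+2-\lambda}}{\lambda}\int_0^1\frac{x^{r-1}(1-x)^{1/r-1}}{X_*^2\,(1+px)^{2+r+1/r}}\,dx.\tag{10}
$$

It is positive and continuous for $0\le\mu<\delta$. At $\mu=0$ we have $X_*=1$, $G=1/y$ and $K=1/\delta$.

## 3 Stationary averages

### 3.1 The total intensity

Equation (4) gives

$$
\mathcal Le^{\pm X/2\epsilon}=e^{\pm X/2\epsilon}\Big\{\frac X\epsilon\Big[\frac12\pm\big(1-(1+2\mu y)X\big)\Big]\pm3\Big\}.
$$

The braces are at most $-1$ for $X\ge2$ with the upper sign, and for $X\le c$ with the lower sign. Also $\mathcal LX^{-3/2}\le-3X^{-3/2}+CX^{-1/2}$, so $\langle X^{-3/2}\rangle\le C$. The usual Lyapunov bound and Hölder's inequality then give constants $0<x_-<x_+$ such that

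$$
\langle X^n;\,X\notin[x_-,x_+]\rangle=O(e^{-c/\epsilon})\quad\text{for each }n\ge-1 .
$$

Such terms are multiplied below by at most powers of $1/\epsilon$. We omit them and make all estimates for $x_-\le X\le x_+$.

For $H=\sqrt{(X-1)^2+\epsilon}$, Eq. (4) yields

$$
\mathcal LH\le-c|X-1|+C(|\mu|y+\sqrt\epsilon),\qquad \langle|X-1|\rangle\le C(|\mu|\langle y\rangle+\sqrt\epsilon).\tag{11}
$$

### 3.2 The energy

By (5) and (6),

$$
\mathcal L\phi(E)=-4\mu X(1-3y)E\phi'+\frac{2\epsilon}X\big[(y-15E)\phi'+E(y-9E)\phi''\big].\tag{12}
$$

For $\phi=\ln(E+h)$ the bracket equals $(yh-6E^2-15Eh)/(E+h)^2$. Averaging gives, for all $h>0$,

$$
\langle y/X;\,E\le h\rangle\le C(1+|\kappa|)h.\tag{13}
$$

For $\phi=E^n$ the bracket is $nE^{n-1}[n(y-9E)-6E]$. Suppose $\kappa\ge1$. Schur's inequality gives $y-9E\le1-3y$, so the damping term dominates when $E\ge C_n/\kappa$. Therefore

$$
\mathcal LE^n\le-cE^n[\mu(1-3y)+\epsilon]+C_n\epsilon\kappa^{1-n}y .
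$$

Used for $n$ and $n+1$, this bounds both $\langle(1-3y)E^n\rangle$ and $\langle E^{n+1}\rangle$ by $C_n\kappa^{-n}\langle y\rangle$. Since $1-3y+E\ge c$ on $\Delta$,

$$
\langle E^n\rangle\le C_n\kappa^{-n}\langle y\rangle\qquad(n\ge1,\ \kappa\ge1).\tag{14}
$$

### 3.3 The current

Near the hexagon state, $B|S|=O(|S|)$ and $D|S|=1/|S|+O(1)$. Take as test function a smooth truncation of $|S|$, equal to $|S|$ below $a$ and constant above $2a$. It gives

$$
\epsilon\langle1/(X|S|)\rangle\le C(a+\epsilon/a)\,\langle1;|S|\le2a\rangle+C\epsilon/a .
$$

The choices $a=\sqrt\epsilon$ and $a=1/8$ show that

$$
\epsilon\langle|D\theta|/X\rangle\le C\min\big(\sqrt\epsilon,\ \langle E\rangle+\epsilon\big).\tag{15}
$$

Let $\varphi$ be a continuous multivalued function on $\partial\Delta$, smooth on each closed edge, which gains $P$ in one turn. If $f$ is smooth on $\Delta$ and equals $B\varphi$ on $\partial\Delta$, then

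$$
\langle Xf\rangle=PJ+O(\langle E\rangle+\epsilon).\tag{16}
$$

Indeed, $\varphi-P\theta$ extends to a smooth single-valued function $\psi$ on $\Delta$. The function $B(\psi+P\theta)-f$ is bounded, smooth near $\partial\Delta$ and zero on $\partial\Delta$, so it is $O(E)$. Averaging $\mathcal L(\psi+P\theta)$ and using (15) gives (16).

If $\lambda\ge c$, the zeros of $B$ along each edge are simple. Then every smooth $f$ that vanishes at the vertices qualifies, with $P=\oint f\,ds$.

A *cutoff* will mean a smooth nondecreasing function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. With $\chi_j=\chi(\rho_j)$ we have $B\chi_j=\alpha_j-\beta_j$, where

$$
\alpha_j=2\chi'(\rho_j)\rho_j\rho_{j-1}[\lambda+2\mu(1-\rho_{j-1})],\qquad
\beta_j=2\chi'(\rho_j)\rho_j\rho_{j+1}[\sigma-2\mu\rho_j].\tag{17}
$$

On $\partial\Delta$, the term $\alpha_j$ lives on the edge entering vertex $j$, where $\alpha_jds=d\chi_j$. The term $\beta_j$ lives on the edge leaving it, where $\beta_jds=-d\chi_j$. Both satisfy (16) with $P=1$.

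### 3.4 The time spent near a roll

Suppose $\lambda\ge c$, and define

$$
w(R)=\ln R+\mathcal E(\lambda R/\epsilon),\qquad \mathcal E(z)=\int_z^\infty\frac{e^{-q}}q\,dq .
$$

This function is smooth at $R=0$ and satisfies $w=\ln(R+\epsilon)+O(1)$. From $Rw'=1-e^{-\lambda R/\epsilon}$ we get the exact relation

$$
\mathcal Lw(R_2)=2\lambda+2(1-e^{-\lambda R_2/\epsilon})(g_2-\lambda).
$$

For $\rho_1\ge1/3$ we have $g_2-\lambda=O(|X-1|+y)$. If the cutoff vanishes on $[0,1/3]$, it follows that

$$
\mathcal L[\chi_1w(R_2)]=2\lambda\chi_1+X(\alpha_1-\beta_1)w(R_2)+\chi_1\,O(|X-1|+y)+O(\epsilon\ln\epsilon^{-1}).\tag{18}
$$

The first error constant does not depend on $\chi$. The second term on the right is $O(y\ln E^{-1})$.

## 4 The mean period

### 4.1 The case $\mu=O(\epsilon)$

For $\mu=0$ and $X=1$ the noiseless motion is Hamiltonian [4]. The orbit of energy $E\in(0,1/27)$ has period

$$
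\tau(E)=\frac1\delta\int\frac{dx}{\sqrt{x^2(1-x)^2-4Ex}},
$$

where the integral runs between the two turning points in $(0,1)$. Let $N(E)=\int_E^{1/27}\tau\,dE'$. Then $2\delta N(E)$ is the area enclosed by the orbit in the $(\rho_2,\rho_3)$ plane, so $N(0)=1/(4\delta)$.

We prove that, *if $\epsilon\to0$ and $\mu/\epsilon\to\kappa_0\in\mathbb R$, then*

$$
T\to\frac{\int_0^{1/27}\tau\,e^{-\kappa_0U}dE}{\int_0^{1/27}e^{-\kappa_0U}dE},\qquad
U(E)=\int_0^E\left[\frac{(1-27E')\,\tau(E')}{3N(E')}-6\right]dE'.\tag{19}
$$

By (11), $X\to1$. Any weak limit of the law of $\rho$ is invariant under the Hamiltonian flow, so its mass on $\partial\Delta$ can only sit at the vertices.

To exclude such mass, multiply the test function in (18) by a smooth function of $E$ equal to $1$ for $E\le h$ and to $0$ for $E\ge2h$. For fixed $h$ the new terms are $O(\epsilon)$, by (12). The limiting mass at a vertex is therefore at most

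$$
C\limsup\langle y\ln E^{-1};E\le2h\rangle\le Ch\ln h^{-1},
$$

by (13). Letting $h\to0$ shows that it is zero.

The limit is thus a mixture of time averages over closed orbits, possibly with an atom at the hexagon state. Let $n(dE)$ be its energy distribution and $\bar y(E)$ the orbit average of $y$. Dividing (12) by $2\epsilon$ gives, for all smooth $\phi$,

$$
\int\Big\{E(\bar y-9E)\phi''+\big[\bar y-15E-2\kappa_0(1-3\bar y)E\big]\phi'\Big\}n(dE)=0.\tag{20}
$$

The uniform measure on $\Delta$ is invariant under $D$, so $\tau\,dE$ solves (20) with $\kappa_0=0$. This says that $[(\bar y-9E)\tau]'=-6\tau$, and hence $\bar y=9E+6N/\tau$.

For general $\kappa_0$, Eq. (20) is a first-order equation for $n$ on $(0,1/27)$. Its solutions are the multiples of $\tau e^{-\kappa_0U}dE$, with $U'=2(1-3\bar y)/(\bar y-9E)$. This is the function $U$ of (19), and it is bounded.

Since $EN$ vanishes at both endpoints, this density satisfies (20) by itself. An atom at $E=1/27$ would contribute $-\frac29\phi'(1/27)$ times its mass, so there is none.

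Finally, $B\theta$ is bounded and continuous away from the hexagon state, and its orbit average is $1/\tau$. By (15), $J\to\int n(dE)/\tau$, which is (19).

For $\kappa_0=0$ the limit is $27/(4\delta)=6.75/\delta$. The value $6.4467/\delta$ given in [4] is the period of the orbit with the mean energy.

### 4.2 The case $\epsilon\ll\mu<\delta$

We now prove (1). The central point is that the mode which will dominate next has an exponentially distributed intensity, whether the system forgets its past in one passage or in many.

**Scales.** For large $\kappa$, let $v$ be the root in $(0,1/e)$ of

$$
v(1-v^p)=K\epsilon,\qquad\text{and put}\qquad k=1-v^p,\quad\ell=\ln(1/v).\tag{21}
$$

The root exists because the left side increases on this interval to a value of order $\mu$. Since $k$ is comparable to $\min(1,\mu\ell)$, we have $c/(\kappa\ell)\le v\le C/\kappa$. Hence $\ell\sim\ln\kappa$ and $k\sim1-\kappa^{-p}$, and (1) is equivalent to

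$$
T=\frac3{2\lambda}(\ell+\gamma)+o(1).
$$

It suffices to prove this along a subsequence of any given sequence of parameters. We may therefore assume $\mu\to\mu_0\in[0,\delta)$ and $k\to k_0\in[0,1]$. If $\mu_0>0$ then $k_0=1$. If $\mu_0=0$ then $\mu/k\to0$.

**Normalization.** Averaging (18) and using (11) gives $1\le C\langle y\ln E^{-1}\rangle+C\sqrt\epsilon$. Splitting at $E=\kappa^{-2}$ and using (13),

$$
\langle y\ln E^{-1}\rangle\le2\langle y\rangle\ln\kappa+C/\kappa .
$$

Thus $\langle y\rangle\ge c/\ell$. Equations (14) and (16), with $f=y$, now show that $J$ is positive and comparable to $\langle y\rangle$.

Write $m(f)=\langle f\rangle/J$ and $z=E/v$. Then

$$
m(1)=T\le C\ell,\qquad m(y)\le C,\qquad m(E^n)\le C_n\kappa^{-n},\qquad m(z)\le Ck/\mu .\tag{22}
$$

Moreover, for $h>0$,

$$
\limsup m(y;\,y\le h)\le Ch,\qquad\text{and}\qquad m(y;\,z\le h)\le Ch\ \text{ if }k_0<1.\tag{23}
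$$

The first bound follows from (16). The second follows from (13), because $\kappa vT\le C\mu\ell/k$ is bounded when $k_0<1$.

**Balance over one passage when $\mu_0=0$.** Choose a cutoff with $\chi(x)+\chi(1-x)=1$, equal to zero on $[0,a]$ and with $\chi'>0$ on $(a,1-a)$. Constants in this step may depend on $a$.

Put $I_j=z\rho_{j+1}^p$. Near vertex $j$ this quantity is almost conserved. Indeed, since $2p\lambda=4\mu$,

$$
BI_j=I_j\big[-4\mu(1-3y)+2p(\lambda\rho_j-\sigma\rho_{j-1}+2\mu y)\big]=I_j\,O(\mu y)\quad\text{for }\rho_j\ge a .
$$

We use the test function

$$
F=\phi(z)+\sum_j\chi_j\,[\phi(I_j)-\phi(z)],
$$

with either $\phi(z)=z$ or $\phi(z)=e^{-qz}$, $q>0$. Let $\bar z=z$ in the first case and $\bar z=\min(1,z)$ in the second. Since $\epsilon z=kE/K$, Eq. (6) gives

$$
\chi_j\mathcal L\phi(I_j)=\frac{2k}{KX}\chi_j\,y\,\rho_{j+1}^p\,\Lambda\phi(I_j)+O(\mu y\bar z+k\mu y+kE).
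$$

All but one of the other terms of $\mathcal LF$ fit in the same error:

- The factor $1-\sum_j\chi_j$ vanishes on $\partial\Delta$ and so is $O(E)$. Its product with $\mathcal L\phi(z)$ is $O(\mu y\bar z+kE)$.
- The cross terms and the terms containing $D\chi_j$ are $O(\epsilon z)=O(kE)$.
- We have $|\phi(I_j)-\phi(z)|\le Cp\bar z\ln\rho_{j+1}^{-1}$, and $\beta_j$ contains a factor $\rho_{j+1}$. Their product is $O(\mu y\bar z)$.

The remaining term is the one containing $\alpha_j$. By cyclic symmetry, $m(\mathcal LF)=0$ becomes

$$
m\Big(X\alpha_2\frac{\phi(z\rho_3^p)-\phi(z)}k\Big)+\frac2K\,m\Big(\frac{y\chi_2}X\rho_3^p\,\Lambda\phi(z\rho_3^p)\Big)=O\Big(\frac\mu k\,m(y\bar z)+\mu+\frac1\kappa\Big).\tag{24}
$$

Take first $\phi(z)=z$. By (22) the right side is bounded, so $m(\alpha_2z(1-\rho_3^p))\le Ck$. Where $\rho_1,\rho_2\ge2a$ and $E\le\kappa^{-1/2}$, we have $1-\rho_3^p\ge1-v^{p/3}\ge k/3$. Also $m(z;E>\kappa^{-1/2})\le\kappa\,m(E^3)/v\to0$. Therefore, for every small $a$,

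$$
m(z;\ \rho_1,\rho_2\ge2a)\le C.\tag{25}
$$

When $\mu_0>0$, this bound is already contained in (22).

**The limit along a connection.** Consider the image of $m$ under $(X,\rho,\zeta)$, where $\zeta=R_3/v$, on the region $\rho_1,\rho_2>0$. By (22) and (25), it converges locally along a subsequence, with no loss of mass at $\zeta=\infty$. The limit is carried by $\rho_3=0$ and $x_-\le X\le x_+$.

Since $\epsilon T\to0$, the marginal in $(X,x)$ is invariant under (8) with $\mu=\mu_0$. It must then lie on the only bounded solution, $X_*$. By (16) it is the time measure $dt$ of the connection.

Let $Q$ be the conditional law of $Z=\zeta/G(t)$ at time $t$. We label it by the clock

$$
b=\frac2K\int_{-\infty}^t\frac{dt'}{G}\in(0,1).
$$

We have $\mathcal L\phi(\zeta)=2g_3\zeta\phi'+(2k/K)\Lambda\phi$, and the cross terms with smooth functions of $(X,\rho)$ are $O(\epsilon)$. Testing with such a function, compactly supported, times $e^{-q\zeta}$ gives in the limit

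$$
\frac d{db}Q_b(\phi)=k_0\,Q_b(\Lambda\phi)\qquad\text{for }\phi(Z)=e^{-qZ}.\tag{26}
$$

This is a linear first-order equation for the Laplace transform $\hat Q_b(q)$. Integrating along characteristics, for $b'<b$,

$$
\hat Q_b(q)=\frac1{1+k_0(b-b')q}\,\hat Q_{b'}\Big(\frac q{1+k_0(b-b')q}\Big).\tag{27}
$$

We claim that

$$
Q_b\ \text{ is exponential with mean }\ 1-k_0+k_0b.\tag{28}
$$

Suppose first that $\mu_0>0$. Then $m(z)\le C$, and $z=yGZ/X_*$ on the connection. By (9), $yG\to\infty$ as $t\to-\infty$. Hence the mean of $Z$ tends to zero along some sequence $b'\to0$. Equation (27) with $k_0=1$ gives (28).

Suppose next that $\mu_0=0$, so that $Z=z$ and $b=x$. Take $\phi=e^{-qz}$ in (24), whose right side then tends to zero. We check that the limit can be taken on the left.

The difference quotient in (24) is uniformly bounded. For $\rho_3\ge v$ this follows from $1-\rho_3^p\le k$. For $\rho_3<v$ it follows from $z\le\rho_3/v$ and $1-\rho_3^p\le k+p\ln(v/\rho_3)$.

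Near the edge from 1 to 2, $\rho_3^p=(1-k)(z/\rho_1\rho_2)^p$. Since $p/k\to0$, we have $(1-\rho_3^p)/k\to1$ locally uniformly for $0<z<\infty$. Small $z$ is controlled by (23) if $k_0<1$. If $k_0=1$, then $\rho_3^p\to0$ uniformly for bounded $z$. Large $z$ is controlled by (25), and the vertices by (23).

Near the edge from 2 to 3, $\rho_3^p\to1$, $\alpha_2\to0$, and $\chi_2$ becomes $1-\chi(x)$ after a cyclic relabeling. With $\psi(z)=\phi((1-k_0)z)$, the limit of (24) is therefore

$$
\int_0^1\Big[\chi'\,Q_x\Big(\frac{\psi-\phi}{k_0}\Big)+\chi\,Q_x(\Lambda\psi)+(1-\chi)\,Q_x(\Lambda\phi)\Big]dx=0.\tag{29}
$$

For $k_0=0$ the quotient is to be read as $-z\phi'$.

If $k_0=0$, then $Q$ does not depend on $x$ by (26). Equation (29) reads $(1+q)\hat Q'+\hat Q=0$, so $\hat Q=1/(1+q)$.

If $k_0>0$, then by (26) the integrand in (29) is $k_0^{-1}$ times the derivative of $\chi Q_x(\psi)+(1-\chi)Q_x(\phi)$. The endpoint values thus satisfy $\hat Q_0(q)=\hat Q_1((1-k_0)q)$. Combining this with (27), the function $f(q)=(1+q)\hat Q_1(q)$ obeys

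$$
f(q)=f\Big(\frac{(1-k_0)q}{1+k_0q}\Big).
$$

Iteration drives the argument to $0$, where $f$ tends to $1$ by (27). Hence $f\equiv1$, and (28) follows in all cases.

**The period.** Now take a cutoff that rises from $0$ to $1$ on $[1-2a,1-a]$. Write $o_a$ for a quantity whose absolute value has an upper limit, along the sequence, that tends to zero with $a$.

We first show that

$$
m(|X-1|+y;\ \rho_1\ge1-2a)=o_a .
$$

For $y$ this is (23). For $|X-1|$, apply (11) to the product of $H$ with a second cutoff in $\rho_1$, rising on $[1-4a,1-2a]$. The term in which $B$ acts on that cutoff has a limit bounded by twice the maximum of $|X_*-1|$ on $\min(x,1-x)\le4a$. This maximum tends to zero with $a$.

Equation (18) and cyclic symmetry now give

$$
2\lambda\,m(\chi_1)=m\big(X\beta_1w(R_2)\big)-m\big(X\alpha_2w(R_3)\big)+o_a.\tag{30}
$$

Along the connection, let $t_-=-\int t\,d\chi_1$ and $t_+=\int t\,d\chi_2$. These are the mean times of leaving the neighborhood of roll 1 and of entering that of roll 2. Because $\ln R_2-2\lambda t\to0$ as $t\to-\infty$, the first term on the right of (30) is $2\lambda t_-+o_a$.

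In the second term write

$$
w(R_3)=-\ell+\big[\ln\zeta+\mathcal E(\lambda K\zeta/k)\big].
$$

By (16), $m(X\alpha_2)=1+O(\kappa^{-1}+\epsilon\ell)$, so the constant contributes $-\ell+o(1)$. The region $\rho_3\ge a/2$ contributes $O(\ell\,m(E))=o(1)$ to the average of the bracket.

On the rest of the support of $\alpha_2$, the bracket is uniformly integrable. At large $\zeta$ this follows from (25). At small $\zeta$ the bracket is bounded if $k_0>0$, and (23) applies if $k_0=0$. We may therefore pass to the limit, with $\zeta=GZ$.

As $a\to0$ we have $\ln G-2\lambda t\to0$ on this support. By (28), the average of $\ln Z$ tends to $-\gamma$ and the average of the term $\mathcal E$ tends to zero. Hence

$$
2\lambda\,m(\chi_1)=\ell+\gamma-2\lambda(t_+-t_-)+o_a .
$$

The remaining mass $m(1-\sum_j\chi_j)$ converges to $3\int(1-\chi_1-\chi_2)\,dt=3(t_+-t_-)$. Adding it to $3m(\chi_1)$ cancels $t_\pm$ and leaves

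$$
T=\frac3{2\lambda}(\ell+\gamma)+o_a .
$$

Since $T$ does not depend on $a$, this proves (1).

Equation (1) has the following consequences.

- Throughout its range, $T\sim\dfrac{3}{2(\delta-\mu)}\ln\dfrac\mu\epsilon$. The logarithm proposed in [4] is correct, but for small $\mu$ its prefactor is $3/(2\delta)$.

- If $\mu\ln\kappa\to\infty$, each passage erases the previous one, and
$$T=\frac3{2(\delta-\mu)}\Big[\ln\frac1{K\epsilon}+\gamma\Big]+o(1).$$

- If $\mu\ln\kappa\to0$, the energy is built up over many turns, and
$$T=\frac3{2\delta}\big[\ln\kappa+\ln\ln\kappa+\ln2+\gamma\big]+o(1).$$
The law for fixed $\mu$ fails in this regime. It fails even at leading order when $\mu$ is a power of $\epsilon$.

- Equation (12) with $\phi=E$, together with (14), shows that $\langle E\rangle$ is comparable to $1/(\kappa\ln\kappa)$. The approximate distribution of [4] gave $\kappa^{-2}$, which accounts for the extra factor 2 there.

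For the parameters simulated in [4], the leading slope $3\delta/(2\lambda)$ lies between $1.50$ and $1.63$. The numerator inside the logarithm in (1) increases with $\kappa$, which raises the apparent slope in the direction of the reported $1.73$.

### 4.3 The case $\mu\simeq\delta$

Fix $\mu_2\in(0,\delta)$ and $M>0$. We prove that, *as $\epsilon\to0$, uniformly for $\mu_2\le\mu\le\delta+M\sqrt\epsilon$,*

$$
T=\frac{3+o(1)}{2\sqrt{\sigma\epsilon}}\,\Psi\Big(\frac\lambda{\sqrt{\sigma\epsilon}}\Big),\qquad
\Psi(q)=\int_0^\infty\!dz\int_0^1\!dx\;e^{-qz(1-x)-z^2(1-x^2)/2}.\tag{31}
$$

We replace $w$ by the mean escape time of a one-dimensional problem. Let $u(\xi)$ vanish at infinity and satisfy

$$
\xi u'(\xi)=-\frac1{2\epsilon}\int_0^\xi\exp\Big[-\frac{\xi-\eta}\epsilon\Big(\lambda+\sigma\frac{\xi+\eta}2\Big)\Big]d\eta .
$$

Then $u$ is smooth at $0$, and

$$
2\xi(\lambda+\sigma\xi)u'+2\epsilon\Lambda u=-1,\qquad u(0)=\frac1{2\sqrt{\sigma\epsilon}}\Psi\Big(\frac\lambda{\sqrt{\sigma\epsilon}}\Big).\tag{32}
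$$

If $\lambda\ge0$ or $\xi\ge4M\sqrt\epsilon/\sigma$, the exponent is at most $-c(\xi-\eta)(|\lambda|+\xi)/\epsilon$. Otherwise it is bounded. In both cases

$$
|u'|\le C/\epsilon,\qquad(|\lambda|+\xi)\,\xi|u'|\le C .
$$

It follows that $u(\xi)\le C/\xi$, that $u(0)$ and $\xi|u'|$ are $O(\epsilon^{-1/2})$, and that both terms on the left of the differential equation in (32) are bounded.

Put $\xi=R_2/R_1$. Equations (3) and (6) give exactly

$$
\mathcal Lu(\xi)=R_1\cdot2\xi(\lambda+\sigma\xi)u'+\frac{1+\xi}{R_1}\cdot2\epsilon\Lambda u-4\delta R_3\,\xi u' .
$$

For $\rho_1\ge1/3$ this equals $-1+O(|X-1|+y+E/\epsilon)$.

Take the test function $\chi_1u(\xi)$, with a cutoff rising on $[1/3,2/3]$. The cross term and the term containing $D\chi_1$ are $O(\sqrt\epsilon)$. The bounds on $u$ give

$$
\beta_1u(\xi)=O(y),\qquad\alpha_1u(\xi)=\alpha_1u(0)+O(E/\epsilon).
$$

Also $\langle\chi_1\rangle=\frac13+O(\langle y\rangle)$, and $\langle E\rangle\le C\epsilon\langle y\rangle$ by (14). With (11) and (16), the stationary equation becomes

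$$
3u(0)J=1+O(\langle y\rangle+\sqrt\epsilon).
$$

It remains to see that $\langle y\rangle\to0$. Any weak limit of the stationary law is invariant under the noiseless flow for some $\mu\in[\mu_2,\delta]$, and it is carried by $E=0$. By (8), $x$ increases strictly on each open edge. The limit is therefore carried by the vertices, where $y=0$. This proves (31).

Since $\Psi(0)=(\pi/2)^{3/2}$, the period exactly at onset is

$$
T\sim\frac{3\pi^{3/2}}{8\sqrt{\delta\epsilon}}\qquad(\mu=\delta).
$$

## 5 Conclusions

Equations (1), (19) and (31) give the mean period of the noisy Busse-Heikes model throughout the Küppers-Lortz region and across both of its boundaries. As $\mu$ grows from $0$ to $\delta$ at small fixed noise, the period starts at $27/(4\delta)$. It then follows a logarithmic law with a doubly logarithmic correction, crosses over to the law of independent passages when $\mu\ln(1/\epsilon)$ is of order one, and reaches order $\epsilon^{-1/2}$ at the onset of the instability.

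The error is additive and vanishing in (1) and (19), and relative in (31). No rate of convergence has been established. The analysis concerns spatially uniform amplitudes, and the second stabilization mechanism considered in [4], through fronts and vertices, is not addressed.

## References

1. G. Küppers and D. Lortz, J. Fluid Mech. 35 (1969) 609.
2. F. H. Busse and K. E. Heikes, Science 208 (1980) 173.
3. R. M. May and W. J. Leonard, SIAM J. Appl. Math. 29 (1975) 243.
4. R. Toral, M. San Miguel and R. Gallego, Physica A 280 (2000) 315; arXiv:nlin/0001049.
5. E. Stone and P. Holmes, SIAM J. Appl. Math. 50 (1990) 726.
6. Y. Kifer, Israel J. Math. 40 (1981) 74.
7. Y. Bakhtin, *Noisy heteroclinic networks*, Probab. Theory Relat. Fields 150 (2011) 1; arXiv:0712.3952.
8. S. A. Almada Monter and Y. Bakhtin, *Normal forms approach to diffusion near hyperbolic equilibria*, arXiv:1006.3000.
9. Y. Bakhtin, H.-B. Chen and Z. Pajor-Gyulai, *Rare transitions in noisy heteroclinic networks*, arXiv:2205.00326.
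10. T. S. Eaves and N. J. Balmforth, *Noisy homoclinic pulse dynamics*, Chaos 26 (2016) 043104.
11. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
12. P. Ashwin and C. Postlethwaite, *Quantifying noisy attractors: from heteroclinic to excitable networks*, arXiv:1602.06135.
13. P. Colet, M. San Miguel, J. Casademunt and J. M. Sancho, Phys. Rev. A 39 (1989) 149.
14. G. Giacomin and M. Merle, Bernoulli 21 (2015) 2242.
15. Q. Yang, T. Rogers and J. H. P. Dawes, *Demographic noise slows down cycles of dominance*, arXiv:1708.00632.
16. R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed., Springer, 2012.
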